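\documentclass{amsart}
\usepackage{amssymb,amsmath}

\begin{document}
\title{GEOMETRIC INTERPOLATION OF SPACE CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the interpolation of a smooth curve in $d$-space, $d\ge 3$, by
parametric polynomial curves of degree $n$ with free parameter values.
Rababah, H\"ollig and Koch conjectured that $n+1+\lfloor (n-1)/(d-1)\rfloor$
nearby points can be interpolated, with that order of approximation.
For every curve whose first $d$ derivatives are independent, we obtain the
conjectured order with a loss of at most two when $n\ge d^3/2$, and for all $n$
when $d\le 6$. Writing $n-1=(d-1)R+\sigma$ with $0\le\sigma\le d-2$, we prove
the conjecture itself when $\sigma\ge R(R-1)$, and in some further cases.
These results cover every $n\le 3d-3$ other than $2d-1$. The problem is
reduced to finding a real polynomial whose first $d$ powers have a common gap.
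Such polynomials are built from a nonlinear variant of the Pad\'e approximants
of the binomial series, which is controlled by a wronskian identity.
\end{abstract}
\maketitle

\centerline{\bf Section 1: Introduction}

\centerline{}

Let $\gamma=\gamma(\xi)$ be a $C^\infty$ curve in $\mathbb R^d$, defined near
$\xi=0$, where $d\ge 3$. We call $\gamma$ {\bf nondegenerate} if
$\gamma'(0),\dots,\gamma^{(d)}(0)$ are linearly independent; for $d=3$ this
means that curvature and torsion are nonzero. Given positive integers $n$ and
$m$, we say that $\gamma$ has {\bf $(n,m)$-interpolants} if there are $h>0$ and
$C>0$ with the following property. For any nodes $\xi_1,\dots,\xi_m$ in
$[-h,h]$, not necessarily distinct, there are a polynomial map
$p:\mathbb R\to\mathbb R^d$ of degree $\le n$ and a diffeomorphism $\varphi$ of
$[-h,h]$ onto an interval such that
\begin{equation*}
|p(\varphi(\xi))-\gamma(\xi)|\le C\prod_{1\le i\le m}|\xi-\xi_i|
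\quad\text{ for }|\xi|\le h.
\tag{1.1}
\end{equation*}
Thus $p$ passes through the points $\gamma(\xi_i)$, with the appropriate contact
at repeated nodes, and on an arc of length $\epsilon$ containing the nodes the
error is $O(\epsilon^m)$.

The {\bf interpolation order} $m(n,d)$ is the largest $m$ such that every
nondegenerate curve in $\mathbb R^d$ has $(n,m)$-interpolants. Interpolating
each coordinate separately gives $m(n,d)\ge n+1$. Throughout we write
$$
n-1=(d-1)R+\sigma\quad\text{ with }\quad 0\le\sigma\le d-2
$$
and we define the {\bf expected order} to be
$$
M(n,d)=n+1+R.
$$
Note that $m(n,d)\le M(n,d)$. Indeed, the polynomial curves with $p(0)=0$ whose
first coordinate has derivative $1$ at $0$ depend on $dn-1$ parameters, the
$(m-1)$-jets of graphs over the first axis through the origin depend on
$(d-1)(m-1)$ parameters, and Sard's Theorem applies.

Following the work of de Boor, H\"ollig and Sabin \cite{BHS} on plane cubics,
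Rababah \cite{Ra1, Ra2} and H\"ollig and Koch \cite{HK1, HK2} conjectured that
the expected order is attained, at least under generic assumptions on $\gamma$.
For the plane case, which we do not treat, see \cite{JKKZ}, \cite{Bry} and
\cite{Koz}. For $d\ge 3$ the conjecture is known for $n=d$; see \cite{MSc} and
\cite{KZa}. Quintics in $3$-space were studied by Scherer \cite{Sch}.
In \cite{Ra2} the expected order of contact is obtained for a special set of
curves, and the order
$$
n+1+\lfloor (n+1)/(2d-1)\rfloor
$$
is obtained in general. The latter, which gives about half of the conjectured
gain $R$, is the best general bound that we know of.

We shall prove that the conjecture holds for every nondegenerate curve in the
following cases:
\begin{equation*}
m(n,d)=M(n,d)\quad\text{ if }\quad
\begin{cases}
\sigma\ge R(R-1),\\
\text{or }R\le 6\text{ and }\sigma\ge R,\\
\text{or }R=2\text{ and }\sigma=1.
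\end{cases}
\tag{1.2}
\end{equation*}
Thus, of the $d-1$ degrees which share a given value of $R$, at most $R(R-1)$
are left out, however large $d$ is. We shall also prove that
\begin{equation*}
m(n,d)\ge M(n,d)-2\quad\text{ if }\quad d\le 6\ \text{ or }\ n\ge d^3/2,
\tag{1.3}
\end{equation*}
where $2$ can often be replaced by $1$, and that $m(n,d)\ge M(n,d)-d$ always.
This falls short of determining $m(n,d)$ for all $n$ and $d$.
Remark (6.3) shows that some loss has to be allowed in (1.3).

In Section 2 we prove two lemmas by means of wronskians. In Section 3 we use
them to construct a power series whose powers have prescribed zero coefficients
in two consecutive degrees. In Section 4 we reduce interpolation to a question
about gaps in the powers of one series, and in Section 5 we construct series
with such gaps. In Section 6 we deduce (1.2) and (1.3).

All polynomials and power series have real coefficients. By $[z^i]F$ we denote
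the coefficient of $z^i$ in $F$, and by ord$\,F$ the order of $F$ at $0$. Real
powers of a series with constant term $1$ are defined by the binomial expansion.
The zero polynomial has degree $-\infty$. We shall use {\bf Lagrange inversion}
in this form: if $g(0)=1$ and $z=z(s)$ is the series with $z=sg(z)$, then
\begin{equation*}
[s^i]F(z(s))=(1/i)[z^{i-1}]F'(z)g(z)^i\quad\text{ for }i\ge 1.
\tag{1.4}
\end{equation*}

\centerline{}

\centerline{\bf Section 2: The wronskian identity}

\centerline{}

If $\alpha PQ'-\beta QP'$ is zero then the degrees of the polynomials $P$ and
$Q$ are proportional to $\alpha$ and $\beta$, and if it is a nonzero constant
then $PQ$ has no multiple root. These facts belong to the Newton polygon
technique for jacobian pairs; see (9.23) and (9.24) of Abhyankar and Assi
\cite{AAs}. We need variants of them with an extra factor $1+z$. For $L=1$ the
first lemma is the classical normality argument for the Pad\'e table of the
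binomial series.

\centerline{}

{\bf Order Lemma (2.1).} {\it Let $A,B,L$ be nonzero polynomials in $z$ with
$L(0)=1$ and $L(-1)\ne 0$. Let $\kappa,\lambda$ be real numbers with
$\kappa>\deg B$. Then}
$$
{\rm ord}\,\bigl(B+(1+z)^\kappa L^\lambda A\bigr)\le\deg A+\deg B+\deg L+1.
$$

PROOF. Put $H=(1+z)^\kappa L^\lambda$ and $E=B+HA$, and let
\begin{align*}
W&=(1+z)L\,\bigl(E'A-E(A'+AH'/H)\bigr)\\
&=(1+z)L\,(B'A-BA')-\bigl(\kappa L+\lambda(1+z)L'\bigr)AB.
\end{align*}
By the first expression ord$\,W\ge{\rm ord}\,E-1$. By the second, $W$ is a
polynomial of degree $\le\deg A+\deg B+\deg L$. So it is enough to show that
$W\ne 0$. If $W=0$ then $B'/B=A'/A+\kappa/(1+z)+\lambda L'/L$. Taking residues,
we find that $-1$ is a root of $B$ of multiplicity $\ge\kappa>\deg B$, which is
impossible.

\centerline{}

{\bf Twisted Pad\'e Lemma (2.2).} {\it Let $a\ge 0$, $b\ge 0$ and
$N>\max(b,1)$ be integers, and put $\mu_0=1-1/N$. Let $\omega$ be a real number
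such that
\begin{equation*}
i\ne\omega+\mu j\quad\text{ for all }\mu\in[\mu_0,1]
\text{ and all integers }0\le i\le a,\ 0\le j\le b.
\tag{2.2.1}
\end{equation*}
Then there are polynomials $P$ and $Q$ of degrees exactly $a$ and $b$, with
$P(0)=Q(0)=1$, such that $P$, $Q$, $1+z$ are pairwise coprime and}
$$
P\equiv(1+z)^\omega Q^{\mu_0}\pmod{z^{a+b+1}}.
$$

PROOF. We may suppose that $a+b>0$. For $\mu\in[\mu_0,1]$, by a $\mu$-solution
we mean a pair of polynomials $(P,Q)$, of degrees $\le a$ and $\le b$ and with
constant terms $1$, such that
\begin{equation*}
\log P-\mu\log Q-\omega\log(1+z)\equiv 0\pmod{z^{a+b+1}}.
\tag{1}
\end{equation*}
This is a system of $a+b$ equations in $a+b$ real unknowns. We shall solve it
for $\mu=1$ and then move $\mu$ down to $\mu_0$.

The derivative of the left side of (1), multiplied by $(1+z)PQ$, is
$$
W_\mu(P,Q)=(1+z)(P'Q-\mu PQ')-\omega PQ.
$$
For any nonzero $P,Q$ of degrees $\le a$ and $\le b$, this is a polynomial of
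degree $\le\deg P+\deg Q$. It is nonzero, since otherwise the residues of
$P'/P=\mu Q'/Q+\omega/(1+z)$ at $-1$ would violate (2.2.1). Hence every
$\mu$-solution satisfies the {\bf wronskian identity}
\begin{equation*}
W_\mu(P,Q)=\theta z^{a+b}\quad\text{ with }0\ne\theta\in\mathbb R.
\tag{2}
\end{equation*}
Consequently $\deg P=a$ and $\deg Q=b$. Also $P$, $Q$, $1+z$ are pairwise
coprime, because a common complex root of two of them would be a nonzero root
of $W_\mu(P,Q)$.

First we show that the set of $\mu$ having a $\mu$-solution is open in
$[\mu_0,1]$. An element of the kernel of the differential of (1) is a pair of
polynomials $(P_1,Q_1)$, of degrees $\le a$ and $\le b$ and vanishing at $0$,
with $P_1Q\equiv\mu Q_1P$ modulo $z^{a+b+1}$. By the degrees this is an
equality. So $P$ divides $P_1$, and since $\deg P=a$ and $P_1(0)=0$ we get
$P_1=0$ and then $Q_1=0$. The Implicit Function Theorem gives the openness.

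Next we find a $1$-solution. The congruence $P\equiv(1+z)^\omega Q$ modulo
$z^{a+b+1}$ imposes $a+b+1$ linear conditions on $a+b+2$ coefficients, and so
it has a solution $(P,Q)\ne(0,0)$. Then $P$ and $Q$ are both nonzero, and they
have the same order $l$ and the same coefficient of $z^l$. The nonzero
polynomial $W_1(P/z^l,Q/z^l)$ has degree $\le a+b-2l$ and order $\ge a+b-l$.
Hence $l=0$, and we divide $P$ and $Q$ by their common constant term.

Finally let $(P_\nu,Q_\nu)$ be $\mu_\nu$-solutions with
$\mu_\nu\to\mu\in[\mu_0,1)$. We claim that their coefficients are bounded. If
not, then along a subsequence there are $\epsilon_\nu\to 0$ such that the
largest absolute value of a nonconstant coefficient of $P_\nu(\epsilon_\nu z)$
and $Q_\nu(\epsilon_\nu z)$ is $1$, and these polynomials converge. The limit
$(P,Q)\ne(1,1)$ satisfies $P\equiv Q^\mu$ modulo $z^{a+b+1}$. So
$P'Q-\mu PQ'$ has order $\ge a+b$ and degree $<a+b$, and hence it vanishes.
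This gives $\deg P=\mu\deg Q$ with $\deg Q>0$, and therefore
$$
0<\deg Q-\deg P=(1-\mu)\deg Q\le b/N<1,
$$
which is absurd. Thus the set of $\mu\in[\mu_0,1)$ having a $\mu$-solution is
closed in $[\mu_0,1)$. It is also open and nonempty, and so it contains $\mu_0$.

\centerline{}

\centerline{\bf Section 3: Two-level series}

\centerline{}

Let $a\ge 0$, $b\ge 0$ and $w>a$ be integers, and put
$$
e=a+b+1.
$$
Condition (2.2.1) holds for $\omega=w$ and $N=e+1$. Let $P$ and $Q$ be given by
(2.2) and put $g=Q^{1/(e+1)}$. Then
\begin{equation*}
g^{e+1}=Q,\qquad (1+z)^wg^e\equiv P,\qquad (1+z)^w/g\equiv P/Q\pmod{z^e}.
\tag{3.1}
\end{equation*}
We introduce the variable $s=z/g(z)$, so that $\mathbb R[[s]]=\mathbb R[[z]]$,
and we call
$$
u=u(s)=1+z
$$
a {\bf two-level series} of type $(a,b,w)$.

\centerline{}

{\bf Vanishing Lemma (3.2).} {\it We have $[s^e]u^k=0$ for $w<k\le w+b$, and
$[s^{e+1}]u^k=0$ for $1\le k\le a+1$.}

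\centerline{}

PROOF. By (1.4) and (3.1) these coefficients are multiples of
$$
[z^{e-1}](1+z)^{k-1-w}P\quad\text{ and }\quad[z^e](1+z)^{k-1}Q
$$
respectively. In the stated ranges the two polynomials have degrees $\le e-2$
and $\le e-1$.

\centerline{}

Let us call $(a,b)$ {\bf admissible} if $\min(a,b)\le 1$ or $a=b=2$.
Note that this is so whenever $e\le 5$.

\centerline{}

{\bf Independence Lemma (3.3).} {\it Let $(a,b)$ be admissible and let $c$ be an
integer with $-b\le c\le a$. If $A$ and $B$ are polynomials in $z$ with
$\deg A<b+c$ and $\deg B\le a-c$ such that
$$
B+s(1+z)^{w-c}A\equiv 0\pmod{z^{e+1}},
$$
then $A=B=0$.}

\centerline{}

PROOF. Both polynomials have degree $<e$, so if one of them is zero then so is
the other. Suppose that neither is zero. Then $B=zB_1$ with
$\deg B_1\le a-c-1$, we have $-b<c<a$, and
\begin{equation*}
B_1+(1+z)^{w-c}A/g\equiv 0\pmod{z^e}.
\tag{1}
\end{equation*}

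Assume first that $\min(a,b)\le 1$. By (3.1) we have
$$
1/g=Q^{-1/(e+1)}\equiv(1+z)^{w/e}P^{-1/e}\pmod{z^e}.
$$
So in (1) we can replace $(1+z)^{w-c}/g$ by $(1+z)^\kappa L^\lambda$, where
$L\in\{P,Q\}$ has degree $\le 1$ and $\kappa\ge w-c>\deg B_1$. Now (2.1) gives
$$
e\le(b+c-1)+(a-c-1)+2=e-1,
$$
which is a contradiction.

Assume next that $a=b=2$, so that $e=5$ and $|c|\le 1$. If $c=0$ or $1$ then by
(3.1) and (1) the polynomial $(1+z)^cQB_1+PA$ is divisible by $z^5$. Its degree
is $\le 4$, so it is zero, and $P$ divides $B_1$ although $\deg B_1<2=\deg P$.
If $c=-1$ then in the same way $QB_1+(1+z)PA=0$, and $Q$ divides $A$ although
$\deg A<2=\deg Q$.

\centerline{}

\centerline{\bf Section 4: Gaps and interpolation}

\centerline{}

Let $r\ge 1$ be an integer. By the {\bf window} we mean the set of pairs of
integers $(k,j)$ with $1\le k\le d$ and $n<j\le n+r$. Given
$X\in t\mathbb R[[t]]$, to each such pair we attach the linear form
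$$
\ell_{k,j}(V)=[t^j]X^{k-1}V\quad\text{ for }V\in t\mathbb R[[t]].
$$
We call $X$ a {\bf gap series} of type $(n,d,r)$ if:

(4.1.1) $[t^j]X^k=0$ for all $(k,j)$ in the window;

(4.1.2) the $dr$ forms $\ell_{k,j}$ are linearly independent; and

(4.1.3) either $X'(0)\ne 0$, or these forms stay independent when the form
$V\mapsto V'(0)$ is adjoined.

The use of divided differences in the next proof follows M{\o}rken and Scherer
\cite{MSc}.

\centerline{}

{\bf Transfer Lemma (4.2).} {\it If there is a gap series of type $(n,d,r)$ then
$m(n,d)\ge n+1+r$.}

\centerline{}

PROOF. Put $m=n+1+r$. Let $\mathcal X$ be the space of polynomials of degree
$\le n$ vanishing at $0$, and define $\Gamma:\mathcal X\to\mathbb R^{(d-1)r}$ by
$$
\Gamma(X)=\bigl([t^j]X^k\bigr)_{2\le k\le d,\ n<j<m}.
$$
By (4.1.1) for $k=1$, the given gap series is congruent modulo $t^m$ to some
$X_*\in\mathcal X$, and then $\Gamma(X_*)=0$. Likewise any $V$ annihilated by
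all the $\ell_{1,j}$ is congruent modulo $t^m$ to a member of $\mathcal X$. The
differential of $\Gamma$ at $X_*$ has the components $k\ell_{k,j}$, and so it
is surjective by (4.1.2). If $X_*'(0)=0$ then by (4.1.3) the map
$X\mapsto(\Gamma(X),X'(0))$ is a submersion at $X_*$. Hence, after moving $X_*$
slightly, we may assume that $\Gamma(X_*)=0$, that $\Gamma$ is a submersion at
$X_*$, and that $X_*'(0)\ne 0$.

Let $\gamma$ be nondegenerate. The existence of $(n,m)$-interpolants is not
affected by affine automorphisms of $\mathbb R^d$ or by smooth changes of
parameter. So we may assume that the $k$-th coordinate of $\gamma$ is
$\xi^k\psi_k(\xi)$, where $\psi_k$ is smooth, $\psi_k(0)=1$ and $\psi_1=1$.
For the same reason it suffices to treat, for one $\lambda\ne 0$, the curve
with coordinates
$$
f_{k,\lambda}(\xi)=\xi^k\psi_k(\lambda\xi).
$$

Choose a bounded neighborhood $U$ of $X_*$ and positive numbers
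$\delta,\eta,\rho$ such that every $X\in U$ satisfies $|X'|\ge\rho$ on
$[-\delta,\delta]$ and maps $(-\delta,\delta)$ onto an interval containing
$[-\eta,\eta]$. For nodes $\xi_i\in(-\eta,\eta)$ put $\tau_i=X^{-1}(\xi_i)$, and
consider the divided differences
$$
F(X,\lambda,\xi_1,\dots,\xi_m)
=\bigl([\tau_1,\dots,\tau_{j+1}](f_{k,\lambda}\circ X)\bigr)
_{2\le k\le d,\ n<j<m}.
$$
By the Hermite--Genocchi formula $F$ is smooth, also where nodes coincide, and
$F(X,0,0,\dots,0)=\Gamma(X)$. By the Implicit Function Theorem there is
$h\in(0,\eta)$ such that $F=0$ has a solution $X\in U$ whenever $|\lambda|\le h$
and all $|\xi_i|\le h$. Fix $\lambda=h$.

Given the nodes, take such an $X$, and for $2\le k\le d$ let $Y_k$ be the
Hermite interpolant of $f_{k,\lambda}\circ X$ at $\tau_1,\dots,\tau_m$. By
Newton's formula, $F=0$ says that $\deg Y_k\le n$. For $|t|\le\delta$ we have
$$
f_{k,\lambda}(X(t))-Y_k(t)
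=[\tau_1,\dots,\tau_m,t](f_{k,\lambda}\circ X)\prod_{1\le i\le m}(t-\tau_i).
$$
This divided difference is bounded uniformly in $t$, the nodes and $X\in U$, and
$|t-\tau_i|\le|X(t)-\xi_i|/\rho$. So (1.1) holds with $p=(X,Y_2,\dots,Y_d)$ and
$\varphi=X^{-1}$.

\centerline{}

\centerline{\bf Section 5: Three families of gap series}

\centerline{}

In the first two families $X$ is a power of $t$ times a series in $t^q$. Then
each $\ell_{k,j}$ involves only those coefficients of $V$ whose exponents lie in
one residue class modulo $q$. So independence can be tested one class at a time.

\centerline{}

{\bf First Gap Proposition (5.1).} {\it Let $(a,b)$ be admissible and put
$e=a+b+1$. Suppose that $n=eq+w$ with integers $q\ge e$ and $w>a$, and that
$$
d\le w+b,\qquad w+r\le q+a+1,\qquad\min(d,r)\le e+1.
$$
If $u$ is a two-level series of type $(a,b,w)$ then $X=t\,u(t^q)$ is a gap
series of type $(n,d,r)$.}

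\centerline{}

PROOF. We have $X'(0)=1$. For $(k,j)$ in the window put $i=j-k$. Then
$$
eq+1-b\le n+1-d\le i\le n+r-1\le(e+1)q+a.
$$
Let $c$ be the representative of $i$ modulo $q$ with $-b\le c<q-b$. Since
$q>a+b$, we have one of the following.

(i) $a<c<q-b$ and $i=eq+c$.

(ii) $-b\le c\le a$ and $i=eq+c$. Here $w-c<k\le w+b$.

(iii) $-b\le c\le a$ and $i=(e+1)q+c$. Here $1\le k\le w+r-q-c\le a+1-c$.

Now $[t^j]X^k=[t^i]u(t^q)^k$. This is clearly zero if $c\ne 0$, and it is zero
by (3.2) if $c=0$. This proves (4.1.1).

To prove (4.1.2) fix $c$, and let $\bar c$ be its least nonnegative residue
modulo $q$. On the series $V=t^{\bar c+1}v(t^q)$, the forms belonging to $c$ are
given by
$$
\ell_{k,j}(V)=[s^{\lfloor i/q\rfloor}]\,u^{k-1}v,
$$
and all other forms vanish. Consider a linear relation among the forms
belonging to $c$.

In case (i), $k$ runs over at most $\min(d,r)\le e+1$ consecutive integers. The
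relation says that $[s^e](1+z)^lAv=0$ for all $v$, where $l\ge 0$ and $A$ is a
polynomial in $z$ of degree $\le e$. Hence $A\equiv 0$ modulo $z^{e+1}$, and so
$A=0$.

If $-b\le c\le a$ then by (ii) and (iii) the relation says that
$$
[s^l]\bigl(B+s(1+z)^{w-c}A\bigr)v=0\quad\text{ for all }v,
$$
where $\deg A<b+c$ and $\deg B\le a-c$, with $l=e+1$ for $c\ge 0$ and $l=e$ for
$c<0$. Hence $A=B=0$ by (3.3).

In both cases the coefficients of the relation are those of $A$ and $B$ with
respect to the powers of $1+z$. So the relation is trivial.

\centerline{}

The pair $(0,b)$ is admissible for every $b$. We can make it serve for more
degrees by allowing $X$ to have a multiple zero.

\centerline{}

{\bf Second Gap Proposition (5.2).} {\it Let $n=(d-1)q+2\nu$ with integers
$\nu\ge 1$ and $q\ge(d-1)\nu$. If $u$ is a two-level series of type $(0,d-2,2)$
then $X=t^\nu u(t^q)$ is a gap series of type $(n,d,q-1)$.}

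\centerline{}

PROOF. Here $e=d-1$ and $P=1$, so that (3.1) gives
\begin{equation*}
s\equiv z(1+z)^{2/e}\pmod{z^d}.
\tag{1}
\end{equation*}
Let $V=t^cv(t^q)$ with $1\le c\le q$, and put $D_k=(k-3)\nu+c$. The number
$[s^l]u^{k-1}v$ is the coefficient of $t^j$ in $X^{k-1}V$ for $j=2\nu+D_k+lq$,
and $(k,j)$ is in the window exactly when
\begin{equation*}
eq<D_k+lq<(e+1)q.
\tag{2}
\end{equation*}
Put $l_0=e+1$ if $c<2\nu$ and $l_0=e$ otherwise, and put $T=(e+1-l_0)q$. Since
$2\nu\le(d-1)\nu\le q$, we have
$$
T-q\le D_1<T\quad\text{ and }\quad D_d<T+q.
$$
Let $k_0$ be the largest $k\le d$ with $D_k<T$. Then $k_0\ge 1$, and (2) forces
$l=l_0$ for $k\le k_0$ and $l=l_0-1$ for $k>k_0$.

Take first $V=X$, so that $c=\nu$, $v=u$ and $D_k=(k-2)\nu$. Then (2) forces
$l=e+1$ for $k=1$ and $l=e$ for $3\le k\le d$, and it has no solution for $k=2$.
So (4.1.1) follows from (3.2).

For any $c$, a linear relation among the forms belonging to $c$ gives
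\begin{equation*}
B+s(1+z)^{k_0}A\equiv 0\pmod{z^{l_0+1}}
\tag{3}
\end{equation*}
with $\deg B\le k_0-1$ and $\deg A\le d-1-k_0$. Note that $l_0+1\ge d$.
So if one of $A,B$ is zero then so is the other. If neither is zero then
$B=zB_1$, and by (1) the series $B_1+(1+z)^{k_0+2/e}A$ has order $\ge d-1$. But
by (2.1) with $L=1$ its order is at most
$$
(d-1-k_0)+(k_0-2)+1=d-2.
$$
Thus $A=B=0$, which proves (4.1.2).

The form $V\mapsto V'(0)$ belongs to $c=1$, where $l_0=d$, and it equals
$[s^d]s^dv$. Including it in the relation adds a constant multiple of $s^d$ to
the left side of (3). We used (3) only modulo $z^d$, so again $A=B=0$, and then
this constant is zero too. This proves (4.1.3).

\centerline{}

{\bf Third Gap Proposition (5.3).} {\it There is a gap series of type
$(2d,d,2)$. For every $n\ge d$ there is one of type $(n,d,1)$.}

\centerline{}

PROOF. For the second assertion take $X=t$; the forms are
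$V\mapsto[t^{n+2-k}]V$.

For the first, apply (2.2) with $a=b=d$, $N=2d+2$ and $\omega=\mu_0$. Condition
(2.2.1) holds because $j<\omega+\mu j<j+1$ for $0\le j\le d$ and
$\mu\in[\mu_0,1]$. Put $S=(1+z)Q$ and $g=S^{1/N}$. Then $S$ has degree $d+1$ and
is prime to $zP$, and $g^{N-1}\equiv P$ modulo $z^{N-1}$. Define $X$ by
$X=tg(X)$, so that $X'(0)=1$. For $1\le k\le d$, by (1.4) the coefficients of
$t^{N-1}$ and $t^N$ in $X^k$ are multiples of $[z^{N-1-k}]P$ and $[z^{N-k}]S$,
which are zero.

Write $z=X(t)$. A relation among the forms gives $B+tA\equiv 0$ modulo $z^N$,
where $A$ and $B$ are polynomials in $z$ of degree $<d$. Since
$t=z/g\equiv zP/S$ modulo $z^N$, the polynomial $SB+zPA$ is divisible by $z^N$.
Its degree is $\le 2d$, so it is zero. Hence $S$ divides $A$, and $A=B=0$.

\centerline{}

\centerline{\bf Section 6: The interpolation order}

\centerline{}

The conjecture asks for the order $n+1+r$ as soon as $n\ge(d-1)r+1$. We first
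show that
\begin{equation*}
\begin{cases}
\text{if $1\le\min(d,r)\le 6$ and $n\ge(d-1)r+1+\min(d,r)$}\\
\text{then $m(n,d)\ge n+1+r$.}
\end{cases}
\tag{*}
\end{equation*}
For $r=1$ this follows from (5.3) and (4.2). For $r\ge 2$ put $e=\min(d,r)-1$,
and write $n=eq+w$ with $d-e<w\le d$. Put $b=d-w$ and $a=e-1-b$. Then $(a,b)$ is
admissible because $e\le 5$, and $w-a=d-e+1>0$. The assumed lower bound on $n$
equals $e(d+r-e)+(d-e+1)$, and therefore $q\ge d+r-e>e$. The inequality
$q\ge d+r-e$ is the same as $w+r\le q+a+1$. So (5.1) and (4.2) give (*).

\centerline{}

{\bf Exact Order Theorem (6.1).} {\it We have $m(n,d)=M(n,d)$ in each of the
following cases.

(6.1.1) $\sigma\ge R(R-1)$.

(6.1.2) $R\le 6$ and $\sigma\ge R$.

(6.1.3) $R=2$ and $\sigma=1$.

\noindent
In particular this is so for all $n\le 3d-3$ with $n\ne 2d-1$.}

\centerline{}

PROOF. The case $R=0$ is ordinary interpolation. The case $R=1$ and (6.1.3)
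follow from (5.3) and (4.2), and (6.1.2) follows from (*) with $r=R$.

Let $R\ge 2$ and $\sigma\ge R(R-1)$. Then $R<d$. Put $r=R$, $e=R-1$ and
$(a,b)=(e-1,0)$, and write $n=eq+w$ with $d\le w<d+e$. Since
$$
n\ge(d-1)R+1+R(R-1)=e(d+e)+d,
$$
we have $q\ge d+e\ge w+1$, and hence $w+r\le q+a+1$. The other hypotheses of
(5.1) are clear, and (4.2) gives (6.1.1).

If $n\le 3d-3$ then $R\le 2$, and the only case not covered is $R=2$ with
$\sigma=0$, that is, $n=2d-1$.

\centerline{}

{\bf Bounded Loss Theorem (6.2).} {\it We have the following.

(6.2.1) $m(n,d)\ge M(n,d)-d$ for all $n$ and $d$.

(6.2.2) If $d\le 6$ then $m(n,d)\ge M(n,d)-2$, and if also $\sigma\ne 0$ then
$m(n,d)\ge M(n,d)-1$.

(6.2.3) If $n\ge d^3/2$ then $m(n,d)\ge M(n,d)-2$, and if also $\sigma$ is odd
then $m(n,d)\ge M(n,d)-1$.}

\centerline{}

PROOF. The inequality $m(n,d)\ge n+1+r$ is trivial for $r\le 0$, and below we
disregard such values of $r$.

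If $R<d$ then (6.2.1) is trivial. If $R\ge d$ then (5.1) applies with
$$
(a,b)=(d-2,0),\qquad q=R-1,\qquad w=d+\sigma,\qquad r=R-2-\sigma.
$$
Hence by (4.2)
\begin{equation*}
m(n,d)\ge M(n,d)-2-\sigma\quad\text{ for }R\ge d,
\tag{1}
\end{equation*}
and this proves (6.2.1).

The hypothesis on $n$ in (*) holds for $r=R-2$ because $2(d-1)\ge d$. It holds
for $r=R-1$ if $\sigma\ne 0$, because then $d-1+\sigma\ge d$. This proves
(6.2.2).

For (6.2.3) we may now assume that $d\ge 7$. From $n\ge d^3/2$ we get
$$
R\ge(n-d+1)/(d-1)\ge(d-1)^2/2\ge d.
$$
If $\sigma=0$ we use (1). Otherwise put $\nu=\lfloor(\sigma+1)/2\rfloor$ and
$n'=(d-1)R+2\nu$. Then $1\le\nu\le(d-1)/2$, so that $R\ge(d-1)\nu$. By (5.2)
with $q=R$ and by (4.2) we get
$$
m(n,d)\ge m(n',d)\ge n'+R.
$$
Here $n'=n$ if $\sigma$ is odd, and $n'=n-1$ if $\sigma$ is even.

\centerline{}

{\bf Remark (6.3).} The degree $n=2d-1$ cannot in general be included in (6.1).
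For $d=3$ the relevant equations are those studied in \cite{Sch}, and we record
an example only to show the limits of the two theorems. Suppose that
$\gamma=(\xi,\xi^2-\xi^6,\xi^3)$ has $(5,8)$-interpolants. Taking all nodes at
$0$ we get $X=t+x_1t^2+x_2t^3+x_3t^4+x_4t^5$ such that $t^6$ and $t^7$ are
missing from $X^3$ and from $X^2-X^6$. The conditions on $X^3$ give
$$
x_3=-2x_1x_2-\tfrac13x_1^3\quad\text{ and }\quad
x_4=3x_1^2x_2+\tfrac23x_1^4-x_2^2.
$$
The coefficient of $t^6$ in $X^2-X^6$ then gives
$$
2x_1^2x_2+\tfrac23x_1^4-x_2^2=1,
$$
so that $x_1\ne 0$, and the coefficient of $t^7$ gives
$$
\tfrac83x_1^2x_2+\tfrac23x_1^4-3x_2^2=3.
$$
Subtracting the first of these two equations from the second yields $x_2>0$,
while subtracting three times the first yields $x_2<0$. Thus $m(5,3)<8$. Since
$m(5,3)\ge 7$ by (5.3) and (4.2), we have $m(5,3)=M(5,3)-1$.

\centerline{}

{\bf Remark (6.4).} The number $6$ enters only through the admissibility
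hypothesis of (3.3); the series of Section 3 exist, and satisfy (3.2), for all
$a$ and $b$. If (3.3) held for all $a$ and $b$, then (*), (6.1.2) and (6.2.2)
would hold with this restriction removed. We have not proved this.

\end{document}
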